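\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\pl}{\partial}
\newcommand{\ndemi}{\tfrac{n}{2}}
\newcommand{\cjg}{\langle}
\newcommand{\cjd}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\WRes}{WRes}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Op}{Op}
\newcommand{\zerotr}{\mathop{\hbox{\rm 0-Tr}}\nolimits}
\newcommand{\zerov}{\mathop{\hbox{\rm 0-vol}}\nolimits}

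\begin{document}
\title[Krein formula and Weyl asymptotic in any dimension]{Krein formula, scattering determinant and Weyl asymptotic on asymptotically hyperbolic manifolds of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J50, Secondary 47A40, 11M36, 58J52}

\begin{abstract}
Guillarmou proved that, for an even asymptotically hyperbolic metric in even dimension, the renormalized counting function $\xi$ of the continuous spectrum is the phase of the zeta determinant of the scattering operator. We extend this formula to all asymptotically hyperbolic manifolds, with no condition on the dimension or on the parity of the metric. A local anomaly appears, and we show that it cannot be omitted. As an application we write the functional equation of Selberg's zeta function of odd dimensional convex co-compact quotients in terms of the scattering determinant. We also prove the Weyl asymptotic for $\xi$ conjectured by Guillarmou, on every asymptotically hyperbolic manifold and with the optimal remainder.
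\end{abstract}
\maketitle

\section{Introduction}

On a hyperbolic surface of finite area, the determinant of the scattering matrix enters the functional equation of Selberg's zeta function. Its phase measures the continuous spectrum and, together with the eigenvalues, obeys Weyl's law. In infinite volume the scattering matrix becomes a pseudo-differential operator on the boundary at infinity, and both the determinant and the counting function must be regularized. Guillop\'e and Zworski \cite{GZ} did this for surfaces by comparison with model ends. Guillarmou \cite{G3} found an intrinsic regularization and proved a Krein formula for it. His argument rests on parity cancellations, so it needs an even metric on an even dimensional manifold. He asked what happens in odd dimension, and conjectured a Weyl asymptotic in variable curvature. The purpose of this paper is to settle both questions.

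We first fix the setting. A connected Riemannian manifold $(X,g)$ of dimension $n+1\geq2$ is \emph{asymptotically hyperbolic} (AH) if it is the interior of a compact manifold $\bar X$ with boundary $M$ and, in a collar neighbourhood of $M$,
\[g=\frac{dx^2+h(x)}{x^2},\qquad h(x)\sim h_0+xh_1+x^2h_2+\dots,\]
with $h(x)$ a family of metrics on $M$, smooth up to $x=0$. We fix such a geodesic boundary defining function $x$, and extend it as a positive function on $X$. The metric is \emph{even} if $h_k=0$ for all odd $k$, and \emph{even modulo} $O(x^j)$ if this holds for odd $k<j$. The $0$-integral of a function is $\int^0u=\FP_{s=0}\int_Xx^su\,{\rm d}_g$, where $\FP$ is the finite part. We set $\zerov(X)=\int^01$, and the $0$-Trace of an operator is the $0$-integral of its kernel on the diagonal.

We write $\la=\ndemi+\nu$ throughout. Let $R(\la)=(\Delta_g-\la(n-\la))^{-1}$, and let $m(\la_0)$ be the rank of the residue at $\la_0$ of $(2\la-n)R(\la)$, or of $R(\la)$ if $\la_0=\ndemi$. The \emph{generalized Krein function} of \cite{G3} is
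\[\xi(t)=\frac1{2\pi}\int_0^t\Upsilon(iu)\,du,\qquad \Upsilon(\nu)=2\nu\zerotr\big(R(\ndemi+\nu)-R(\ndemi-\nu)\big).\]
By Stone's formula it renormalizes the trace of the spectral projector $\Pi(t^2)$ of $\Delta_g-\frac{n^2}4$ on $[0,t^2]$. For $\nu\in i\rr\setminus0$ and $f\in C^\infty(M)$ there is a unique $E_\nu f\in x^{n-\la}C^\infty(\bar X)+x^\la C^\infty(\bar X)$ with $(\Delta_g-\la(n-\la))E_\nu f=0$ and
\[E_\nu f=x^{n-\la}f+\gamma(\nu)x^\la S(\la)f+O(x^{\frac n2+1}),\qquad\gamma(\nu)=2^{-2\nu}\frac{\Gamma(-\nu)}{\Gamma(\nu)}.\]
This defines the scattering operator $S(\la)$. It is meromorphic for $\nu\in\Omega:=\cc\setminus(\frac12+\zz)$, with principal symbol $|\eta|_{h_0}^{2\nu}$. For $\nu>0$ it has the zeta determinant $\det S(\la)=\exp(-\pl_w\Tr S(\la)^{-w}|_{w=0})$ of \cite{KV}.

By a \emph{local invariant of weight $n$} we mean a complete contraction of covariant derivatives of the curvature of $h_0$ and of the $h_k$, of total weight $n$. Here $\nabla$, the curvature and $h_k$ have weights $1$, $2$ and $k$.

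\begin{theo}\label{krein}
Let $(X,g)$ be any AH manifold. Then $\det S(\ndemi+\nu)$ extends meromorphically to $\nu\in\Omega$, and for $t\in\rr$
\begin{equation}\label{main}
\det S(\ndemi+it)=(-1)^{m(\frac n2)}\exp\Big(-2\pi i\,\xi(t)+i\int_0^t\mc A(iu)\,du\Big).
\end{equation}
The anomaly $\mc A$, given by \eqref{anomaly}, is even, holomorphic near $i\rr$ and real on $i\rr$. It is a finite sum $\sum_jF_j(\nu)\int_MI_j\,{\rm d}_{h_0}$, where the $I_j$ are local invariants of weight $n$ and the $F_j$ are meromorphic functions on $\cc$, with poles in $\frac12\zz$, which depend only on $n$.

If $g$ is even, $\det S(\la)$ is meromorphic in $\cc$ and its order at $\la_0$ is
\[m(n-\la_0)-m(\la_0)+\mathbf 1_{\frac n2+\nn}(\la_0)\dim\ker S(\la_0)-\mathbf 1_{\frac n2-\nn}(\la_0)\dim\ker S(n-\la_0).\]
\end{theo}

Theorem 1.2 of \cite{G3} is the case where $n$ is odd and $g$ is even (at least modulo $O(x^{n+1})$), and then $\mc A=0$. The next result shows that the correction is really needed when either assumption is dropped. With $\psi=\Gamma'/\Gamma$, set
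\[\Phi(\nu)=-\gamma'(\nu)/\gamma(\nu)=2\log2+\psi(1+\nu)+\psi(1-\nu).\]

\begin{theo}\label{anom}
Assume that $g$ is even modulo $O(x^n)$, which is no condition if $n=1$.
\begin{itemize}
\item[(i)] If $n$ is odd, $\mc A(\nu)=F(\nu)\int_M\tr_{h_0}h_n\,{\rm d}_{h_0}$ for a function $F\not\equiv0$ depending only on $n$. So \eqref{main} holds without anomaly if and only if this integral vanishes.
\item[(ii)] If $n$ is even, $\mc A=p\,\Phi+q$, where $p,q$ are even polynomials in $\nu$.
\item[(iii)] If $n=2$ and $I=\frac1{4\pi}\int_M\tr_{h_0}h_2\,{\rm d}_{h_0}$, then
\[\mc A(\nu)=\Big(\frac{\chi(M)}6+\Big(\frac13-\nu^2\Big)I\Big)\Phi(\nu)+\nu^2I .\]
For an Einstein metric this is $\chi(\bar X)\,\nu^2(\Phi(\nu)-1)$.
\end{itemize}
\end{theo}

In constant curvature we obtain the odd dimensional counterpart of \cite[Th. 1.3]{G3}. On $\hh^{n+1}$ we use the round metric at infinity.

\begin{theo}\label{selberg}
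Let $n$ be even, let $X=\Gamma\backslash\hh^{n+1}$ be an oriented convex co-compact manifold, and let $Z$ be its Selberg zeta function. Then
\[\frac{Z(\frac n2-\nu)}{Z(\frac n2+\nu)}=e^{P_X(\nu)}\,\frac{\det S_X(\frac n2+\nu)}{\big(\det S_{\hh^{n+1}}(\frac n2+\nu)\big)^{\chi(\bar X)}},\]
where $P_X$ is the odd polynomial \eqref{PX}, determined by $\zerov(X)$ and integrals of local invariants. In dimension $3$,
\[P_X(\nu)=-\frac{\nu^3}{3\pi}\big(\zerov(X)+2\pi\chi(\bar X)\log2\big).\]
\end{theo}

Formulas of this kind were computed in the physics literature for elementary groups \cite{Di,AD}. Lee \cite{Lee} has recently studied analytic torsion and functional equations on odd dimensional convex co-compact manifolds. There too, a main difficulty is that $S(\la)$ is not in the odd class of Kontsevich and Vishik.

Our last result is the Weyl asymptotic.

\begin{theo}\label{weyl}
On any AH manifold, as $t\to+\infty$,
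\[\xi(t)=c_n\zerov(X)\,t^{n+1}+O(t^n),\qquad c_n=\frac{(4\pi)^{-\frac{n+1}2}}{\Gamma(\frac{n+3}2)}.\]
The remainder is $o(t^n)$ if the periodic geodesics have Liouville measure zero. For each $n$ there are even AH metrics for which it is not $o(t^n)$.
\end{theo}

This was conjectured in \cite{G3} with remainder $o(t^{n+1})$; see also \cite{Row}. The bound $O(t^n)$ was known for even dimensional hyperbolic quotients \cite{G3} and, by Borthwick \cite[Th. 10.1]{Bo}, for compactly supported perturbations of hyperbolic quotients. Relative phases are treated in \cite{Bou,BP}. The proofs in \cite{G3,Bo} need a sharp upper bound on the number of resonances, which is not available for general smooth metrics. Ours does not use resonances. As in Robert's work on Euclidean scattering \cite{Rob}, we split $\xi$ into a monotone term and a term with a full expansion.

Both \eqref{main} and the Weyl asymptotic come from one construction. We approximate $E_\nu$ by a finite sum of universal functions of $x\sqrt{\Delta_{h_0}}$, with pseudo-differential coefficients independent of $x$ and $\nu$. The $0$-Trace can then be computed one eigenfunction of $\Delta_{h_0}$ at a time, with errors polynomially bounded in $\nu$. We do not treat metrics whose expansion contains logarithms. For $n\geq4$ we obtain $q$ by a finite algorithm, not in closed form.

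Section 2 deals with regularized traces. In Section 3 we compute $\Upsilon$, and in Section 4 we prove the four theorems. A propagation estimate is left to the Appendix.

\medskip
\noindent\textbf{Notations}: $\Psi^k$ is the space of classical pseudo-differential operators of order $k$ on $M$, and $\equiv$ between operators means equality modulo $\Psi^{-n-1}$. We write $\theta$ for $x\pl_x$, or for $\tau\pl_\tau$ on functions of $\tau$. The pairing $\cjg\cdot,\cdot\cjd$ is that of $L^2(M,{\rm d}_{h_0})$, and $P=\Delta_g-\frac{n^2}4$.

\section{Regularized traces and determinants}

Let $\La=\sqrt{\Delta_{h_0}}+\Pi_0$, with $\Pi_0$ the projector on $\ker\Delta_{h_0}$. We recall from \cite{KV} that if $A(s)$ is a holomorphic family in $\Psi^0$, then $\Tr(A(s)\La^{-s})$ extends meromorphically from $\Re s>n$, with at most simple poles in $n-\nn_0$. The residue at $0$ is the Wodzicki residue
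\[\WRes A(0)=(2\pi)^{-n}\int_{S^*M}\sigma_{-n}(A(0)),\]
a trace which is invariant under transposition. We put $\TR A=\FP_{s=0}\Tr(A\La^{-s})$. This functional depends on $\La$ and is not a trace. It is however invariant under conjugation by powers of $\La$, equals $\Tr$ on $\Psi^{-n-1}$, and preserves holomorphic dependence on parameters. The function $\zeta(s)=\Tr\La^{-s}$ is regular at $0$, and $\zeta(0)$ is the constant term of the heat trace of $\Delta_{h_0}$.

Let $\nu>0$ and $K\in\Psi^{-1}$, and suppose that $A=(1+K)\La^{2\nu}$ is invertible. Its principal symbol is positive, so its complex powers exist and $\det A$ does not depend on the spectral cut. Set
\[L=(2\nu)^{-1}\log A-\log\La\in\Psi^{-1},\qquad\ad=[\log\La,\cdot\,].\]
The holomorphic family $D(s)=A^{-s/2\nu}\La^s\in\Psi^0$ satisfies $D'=-(L+\ad)D$, hence
\begin{equation}\label{D}
D(s)=1-sL+\tfrac12s^2(L^2+\ad L)+O(s^3).
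\end{equation}
Since $L+\ad$ lowers the order by one, Taylor's formula at $s=-2\nu$ gives
\begin{equation}\label{KL}
1+K\equiv\sum_{k=0}^n\frac{(2\nu)^k}{k!}(L+\ad)^k1 .
\end{equation}
This can be solved order by order: modulo $\Psi^{-n-1}$, the operator $2\nu L$ is a universal polynomial without constant term in the $(2\nu\ad)^jK$. We use this polynomial to define $L=L(K,\nu)$ modulo $\Psi^{-n-1}$ for all $K\in\Psi^{-1}$ and all complex $\nu\ne0$.

The following identities are of the type studied in \cite{KV,PS}. We denote by $\det_{n+1}$ the regularized Fredholm determinant on the Schatten class of exponent $n+1$.

\begin{lem}\label{detlem}
One has $\det A=\det_{n+1}(1+K)\,e^{G}$, where
\[G=-2\nu\zeta'(0)-\sum_{j=1}^n\frac{\TR\,(-K)^j}j-\int_0^1\sum_{j=0}^{n-1}\WRes\big(K(-uK)^jL(uK,\nu)\big)\,du .\]
If $K$ depends smoothly on $\nu$ and $Q=A^{-1}\pl_\nu A-2\log\La\in\Psi^{-1}$, then
\begin{equation}\label{dlog}
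\pl_\nu\log\det A=-2\zeta'(0)+\TR Q+\WRes(L^2-QL).
\end{equation}
\end{lem}
\begin{proof}
Along a smooth family, the derivative of $\Tr A^{-w}$ is $-w\Tr(\dot AA^{-1-w})$ for large $\Re w$. The derivative of $\log\det A$ is therefore
\[\FP_{s=0}\Tr(\dot AA^{-1}D(s)\La^{-s})=\FP_{s=0}\Tr(A^{-1}\dot AD(s)\La^{-s}).\]
Take first $A_u=(1+uK)\La^{2\nu}$, with $u$ on a complex path from $0$ to $1$ along which $1+uK$ is invertible. By \eqref{D},
\[\pl_u\log\det A_u=\TR\big(K(1+uK)^{-1}\big)-\WRes\big(K(1+uK)^{-1}L(uK,\nu)\big).\]
The operator $K(1+uK)^{-1}-\sum_{j<n}K(-uK)^j$ is in $\Psi^{-n-1}$, and its trace is $\pl_u\log\det_{n+1}(1+uK)$. Integrating in $u$ gives the first formula.

For the second, $A^{-1}\pl_\nu A=Q+2\log\La$, and $Q$ contributes $\TR Q-\WRes(QL)$. For $B\in\Psi^0$ we have $\Tr(B\La^{-s}\log\La)=-\pl_s\Tr(B\La^{-s})=s^{-2}\WRes B+O(1)$. Also $\WRes(\ad L)=0$, because $\Tr((\ad L)\La^{-s})=0$. By \eqref{D}, the term $2\log\La$ thus contributes $-2\zeta'(0)+\WRes L^2$.
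\end{proof}

\section{Krein's formula}

\subsection{Resolvent and scattering operator}\label{facts}
We collect some facts from \cite{MM,JS1,GrZ,G1}, valid in all dimensions; they are reviewed in \cite[Sec. 3]{G3}. The resolvent is meromorphic for $\nu\in\Omega$ with polar parts of finite rank. Its only possible pole on $i\rr$ is a simple one at $0$. For $\nu\in i\rr\setminus0$ it is symmetric, maps $C_0^\infty(X)$ to $x^\la C^\infty(\bar X)$, and $x^{1/2}R(\la)x^{1/2}$ is bounded on $L^2(X)$. One has
\begin{equation}\label{green}
2\nu\big(R(\ndemi+\nu)-R(\ndemi-\nu)\big)=E_\nu E_\nu^*,\qquad\nu\in i\rr,
\end{equation}
and the kernel of $E_\nu$ is smooth on $X\times M$. On the diagonal, the left side of \eqref{green} has the form $u_\nu+x^{n+2\nu}v_\nu+x^{n-2\nu}v_{-\nu}$, with $u_\nu,v_\nu\in C^\infty(\bar X)$ holomorphic near $i\rr$. Hence $\Upsilon$ is holomorphic near $i\rr$: the only possible singularity is a simple pole at $0$, and $\Upsilon$ is even.

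The scattering operator equals its transpose and satisfies $S(\la)S(n-\la)=1$. It is holomorphic and unitary for $\nu\in i\rr$. Moreover
\[S(\ndemi+\nu)=(1+K(\nu))\La^{2\nu},\]
where $K(\nu)\in\Psi^{-1}$ is meromorphic in $\Omega$, with smoothing polar parts of finite rank. If $g$ is even, $\Omega$ can be replaced by $\cc$. Finally $-\frac12K(0)$ is a projector of rank $m(\ndemi)$, see \cite[Lem. 4.16]{PP} and \cite[Sec. 4.1]{G3}. From now on $L=L(K(\nu),\nu)$ and
\begin{equation}\label{Q}
Q=S^{-1}\pl_\nu S-2\log\La=\La^{-2\nu}(1+K)^{-1}(\pl_\nu K)\La^{2\nu}.
\end{equation}

At high energy we use the exterior estimate of Cardoso and Vodev \cite[Th. 1.1]{CV}, which holds on AH manifolds whatever the trapped set. We need it only in the following weak form: there are $x_1,t_0,C>0$ such that
\begin{equation}\label{CV}
\big\|\mathbf 1_{x<x_1}\,x^{1/2}R(\ndemi+it)\,x^{1/2}\,\mathbf 1_{x<x_1}\big\|_{L^2\to L^2}\leq C,\qquad t\geq t_0 .
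\end{equation}
When $\nu=it$ with $t>0$, we write $a\lesssim b$ if $|a|\leq C(t)b$, where $C(t)$ is independent of the other variables and is bounded by a power of $t$ for large $t$.

Let $J={\rm d}_{h(x)}/{\rm d}_{h_0}$. In the collar we identify a function $u$ with $x^{-n/2}J^{1/2}u$. The measure becomes $\frac{dx}x{\rm d}_{h_0}$, and $P$ becomes
\begin{equation}\label{P}
\begin{gathered}
P=-\theta^2+x^2H(x)+W(x),\\
H=J^{\frac12}\Delta_{h(x)}J^{-\frac12},\qquad W=\tfrac12(\theta^2-n\theta)\log J+\tfrac14(\theta\log J)^2 .
\end{gathered}
\end{equation}
We write $H\sim\sum_{k\geq0}x^kH_k$ and $W\sim\sum_{k\geq1}x^kW_k$, and set $H_{-1}=0$. After decreasing $x_1$, the operator $H+\theta H$ has positive principal symbol for $x\leq x_1$, so it is uniformly bounded below there.

We shall use twice a classical radiation identity (compare \cite{IS}). Let $\nu\in i\rr$, and let $u\in x^\nu C^\infty+x^{1-\nu}C^\infty$ vanish or decay exponentially for large $x$. Put $F=(-\theta^2+x^2H+\nu^2)u$ and $v=(\theta-\nu)u$. Then
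\begin{equation}\label{rad}
\int_0^\infty\big(\|v\|^2+x^2\cjg(H+\theta H)u,u\cjd\big)\frac{dx}{x^2}=-2\Re\int_0^\infty\cjg F,v\cjd\frac{dx}{x^2}.
\end{equation}
Indeed $\theta v=x^2Hu-F-\nu v$, and one integrates the derivative of $x^{-1}(\|v\|^2-x^2\cjg Hu,u\cjd)$, a quantity which is $O(x)$ at $0$. Also $\theta(x^{-\nu}u)=x^{-\nu}v$, so that with $u_0=\lim_{x\to0}x^{-\nu}u$,
\begin{equation}\label{holder}
\|u(x)-x^\nu u_0\|^2\leq x\int_0^\infty\|v\|^2\frac{dx}{x^2}.
\end{equation}

\subsection{Iterated Bessel functions}
Let $\mc N=-\theta^2+\tau^2+\nu^2$ on $\tau>0$, with $2\nu\notin\zz$. Let $\mc F_\nu$ be the space of functions $\tau^{-\nu}A(\tau)+\tau^\nu B(\tau)$, with $A,B$ entire, which are $O(\tau^Ce^{-\tau})$ at $+\infty$ for some $C$. The kernel of $\mc N$ in $\mc F_\nu$ is spanned by
\[k_\nu=\frac{2^{1-\nu}}{\Gamma(\nu)}{\rm K}_\nu=\tau^{-\nu}(1+O(\tau^2))+\gamma(\nu)\tau^\nu(1+O(\tau^2)),\]
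where ${\rm I}_\nu,{\rm K}_\nu$ are the modified Bessel functions. For $f\in\tau\mc F_\nu$ set
\begin{align*}
\mc Gf&={\rm K}_\nu\int_0^\tau{\rm I}_\nu f+{\rm I}_\nu\int_\tau^\infty{\rm K}_\nu f\\
&=\frac\pi{2\sin\pi\nu}\Big({\rm I}_{-\nu}\int_0^\tau{\rm I}_\nu f-{\rm I}_\nu\int_0^\tau{\rm I}_{-\nu}f\Big)+{\rm I}_\nu\int_0^\infty{\rm K}_\nu f .
\end{align*}
The measure is $d\tau/\tau$, and near $0$ the power series are integrated term by term. The first expression gives the decay at infinity and the second the behaviour at $0$. So $\mc Gf$ is the unique solution of $\mc Nu=f$ in $\mc F_\nu$ with no $\tau^{-\nu}$ term.

For a word $\alpha=(l_1,\dots,l_r)$ of positive integers, let $|\alpha|=\sum_i\max(1,l_i-2)$, and let $l\alpha$ be the word $(l,l_1,\dots,l_r)$. Define $f_\alpha(\nu,\tau)$ by
\[f_\emptyset=k_\nu,\qquad f_{l\alpha}=\mc G(\tau^lf_\alpha).\]
Let $b_\alpha(\nu)$ be the coefficient of $\tau^\nu$ in $f_\alpha$, and set
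\[M_{\alpha\beta}(s,\nu)=\int_0^\infty\tau^sf_\alpha(\nu,\tau)f_\beta(-\nu,\tau)\frac{d\tau}\tau=\sum_{j\geq-1}s^jM^{(j)}_{\alpha\beta}(\nu).\]
The integral is continued from large $\Re s$, and the sum is its Laurent series at $s=0$. By construction $b_\alpha$ and $M_{\alpha\beta}^{(j)}$ are meromorphic on $\cc$, with poles in $\frac12\zz$, and real on $\rr$.

\begin{lem}\label{tame}
Let $\nu=it$, $t>0$. For each $\alpha$ and each $j\in\nn$,
\[|f_\alpha|+|\theta f_\alpha|\lesssim(1+\tau)^{-j},\qquad b_\alpha\lesssim1,\qquad f_\alpha-\delta_{\alpha\emptyset}\tau^{-\nu}-b_\alpha\tau^\nu\lesssim\tau^{1/2}.\]
Consequently $sM_{\alpha\beta}(s,\nu)$ is holomorphic and $\lesssim1$ on the rectangle
\[\mc R=\{-\tfrac14\leq\Re s\leq n+1,\ |\Im s|\leq\min(1,t)\}.\]
\end{lem}
\begin{proof}
Let $u=f_\alpha-\delta_{\alpha\emptyset}\chi(\tau)\tau^{-\nu}$, with $\chi$ a cut-off equal to $1$ near $0$. By induction on the length of $\alpha$, we have $\mc Nu\lesssim\tau(1+\tau)^{-j}$ for all $j$. The scalar case $H=1$ of \eqref{rad} and the Cauchy--Schwarz inequality give
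\[\int_0^\infty\big(|(\theta-\nu)u|^2+\tau^2|u|^2\big)\frac{d\tau}{\tau^2}\lesssim1 .\]
By \eqref{holder}, $u-b_\alpha\tau^\nu\lesssim\tau^{1/2}$. The bound on $\int_1^2|u|^2$ then gives $b_\alpha\lesssim1$.

On $\tau^2\geq t^2+j^2+1$ one has $\mc N\tau^{-j}\geq\tau^{-j}$. The maximum principle, applied to $\Re u$ and $\Im u$, yields $u\lesssim\tau^{-j}$ there. The equation bounds $\theta^2u$, and $\theta u$ is bounded by interpolation.

Finally, on $(0,1]$ the product $f_\alpha\bar f_\beta$ is a combination of $1,\tau^{\pm2\nu}$ with coefficients $\lesssim1$, up to an error $\lesssim\tau^{1/2}$. This gives the last claim.
\end{proof}

\subsection{Eisenstein functions}
Define real operators $a_\alpha\in\Psi^{-|\alpha|}$, independent of $x$ and $\nu$, by
\begin{equation}\label{a}
a_\emptyset=1,\qquad a_{l\alpha}=\delta_{l2}\,a_\alpha-(H_{l-2}+W_l)\,a_\alpha\La^{-l}.
\end{equation}
For $l=2$ the order drops because $H_0=\La^2-\Pi_0$. We let $\varphi$ run over an orthonormal basis of eigenfunctions, $\La\varphi=\mu\varphi$, and we fix $N=2n+4$.

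\begin{prop}\label{key}
Let $\nu=it$, $t>0$, and let $\chi\in C_0^\infty([0,x_1/2))$ equal $1$ near $0$. Then for $\Re s>0$
\begin{equation}\label{mode}
\int_X\chi(x)x^s|E_\nu\varphi|^2{\rm d}_g=\sum_{|\alpha|,|\beta|<N}M_{\alpha\beta}(s,\nu)\cjg a_\beta^*a_\alpha\varphi,\varphi\cjd\mu^{-s}+r_\varphi(s),
\end{equation}
where $sr_\varphi(s)$ is holomorphic and $\lesssim\mu^{-n-2}$ on $\mc R$. Moreover
\begin{equation}\label{symbol}
K(\nu)\equiv\gamma(\nu)^{-1}\sum_{1\leq|\alpha|\leq n}b_\alpha(\nu)\,a_\alpha .
\end{equation}
\end{prop}
\begin{proof}
Put $U(x)=\mu^\nu\sum_{|\alpha|<N}f_\alpha(x\mu)\,a_\alpha\varphi$. With $\tau=x\mu$, formulas \eqref{P} and \eqref{a} give
\[(P+\nu^2)f_\alpha a_\alpha\varphi=(\mc Nf_\alpha)\,a_\alpha\varphi-\sum_{l=1}^{N+1}\tau^lf_\alpha\,a_{l\alpha}\varphi+x^{N+2}f_\alpha\,\widetilde H(x)a_\alpha\varphi,\]
where $\widetilde H$ is a smooth family of second order operators. Since $\mc Nf_{l\alpha}=\tau^lf_\alpha$, the sum over $\alpha$ telescopes. Only the terms with $|l\alpha|\geq N$ and those containing $\widetilde H$ remain.

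Take $\chi_1\in C_0^\infty([0,x_1))$ equal to $1$ on $[0,x_1/2]$, and let $e=(P+\nu^2)\chi_1U$. Lemma \ref{tame} gives
\[\|e(x)\|\lesssim x\mu^{1-N}.\]
The function $w=E_\nu\varphi-\chi_1U$ solves $(P+\nu^2)w=-e$. In the collar it lies in $x^\nu C^\infty+x^{1-\nu}C^\infty$. Green's formula against $R(\la)\phi$, for $\phi\in C_0^\infty(X)$, therefore has no boundary term, and it shows that $w=-R(\la)e$. By \eqref{CV}, the $L^2$ norm of $x^{1/2}w$ on $\{x<x_1\}$ is $\lesssim\mu^{1-N}$.

Now apply \eqref{rad} to $u=\chi_1w$, for which $F=-\chi_1e-W\chi_1w-[\theta^2,\chi_1]w$. We have $W=O(x)$, and interior elliptic regularity controls the commutator. So the $L^2$ norm of $x^{-1/2}F$ is $\lesssim\mu^{1-N}$. As $H+\theta H$ is bounded below, the same holds for $x^{-1/2}v$. Then \eqref{holder}, used also at $x=x_1$ where $u=0$, gives
\begin{equation}\label{w}
\|w_0\|\lesssim\mu^{1-N},\qquad\|w(x)-x^\nu w_0\|\lesssim x^{1/2}\mu^{1-N}\quad(x\leq x_1/2).
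\end{equation}
By Lemma \ref{tame}, $\|U-x^{-\nu}\varphi-x^\nu U_0\|\lesssim(x\mu)^{1/2}$, where $U_0=\mu^{2\nu}\sum b_\alpha a_\alpha\varphi$ has norm $\lesssim1$. Hence
\[\|U+w\|^2-\|U\|^2=c_0+c_+x^{2\nu}+c_-x^{-2\nu}+x^{1/2}c(x),\qquad c_0,c_\pm,c(x)\lesssim\mu^{2-N}.\]
Its integral against $\chi x^s\,dx/x$ has the property required of $r_\varphi$. So does $\int_0^\infty(1-\chi)x^s\|U\|^2dx/x$, by the decay of the $f_\alpha$. The integral $\int_0^\infty x^s\|U\|^2dx/x$ is exactly the sum in \eqref{mode}, which proves the first claim.

The coefficient of $x^\nu$ in $E_\nu\varphi$ is $\gamma S\varphi=U_0+w_0$. Thus the classical operator $A=1+K-\gamma^{-1}\sum_{|\alpha|<N}b_\alpha a_\alpha$ satisfies $\|A\varphi\|\lesssim\mu^{1-N}$. Then $A\La^{n+1}$ is Hilbert--Schmidt, so $A\in\Psi^{-n-1}$.
\end{proof}

\subsection{The main proof}
Write $w_{\alpha\beta}=\WRes(a_\beta^*a_\alpha)=w_{\beta\alpha}$, which vanishes for $|\alpha|+|\beta|>n$. For $\Re s>n$ let $\Theta(s)=\sum_\varphi\int_Xx^s|E_\nu\varphi|^2{\rm d}_g$. By \eqref{green}, $\Upsilon(\nu)=\FP_{s=0}\Theta(s)$.

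\begin{theo}\label{trace}
For $\nu=it$, $t>0$, one has
\begin{gather}
\Upsilon(\nu)=2\zeta'(0)+\Phi(\nu)\zeta(0)-\TR Q+\sum M^{(1)}_{\alpha\beta}w_{\alpha\beta},\label{ups}\\
\Res_{s=0}\Theta=2\zeta(0)-\WRes Q,\label{resTheta}\\
\sum M^{(-1)}_{\alpha\beta}w_{\alpha\beta}=0,\qquad\sum M^{(0)}_{\alpha\beta}w_{\alpha\beta}=-\WRes Q.\label{sumrules}
\end{gather}
\end{theo}
\begin{proof}
As in \cite{GZ,PP,G3} we start from the Maass--Selberg relation, but we apply it to a single function $u=E_\nu\varphi$. Its derivative in $\nu$ satisfies $(P+\nu^2)\dot u=-2\nu u$. Green's formula and the unitarity of $\mc S=\gamma S$ give
\begin{align*}
-2\nu\int_{x>\eps}|u|^2&=\big(\cjg\theta\dot u,u\cjd-\cjg\dot u,\theta u\cjd\big)\big|_{x=\eps}\\
&=4\nu\log\eps+2\nu\cjg\mc S^{-1}\dot{\mc S}\varphi,\varphi\cjd+c_+\eps^{2\nu}+c_-\eps^{-2\nu}+O(\eps\log\eps).
\end{align*}
Since $\mc S^{-1}\dot{\mc S}=-\Phi+2\log\La+Q$, it follows that
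\[\mu^s\int_Xx^s|u|^2=\frac2s+\Phi-\cjg Q\varphi,\varphi\cjd+O(s).\]
For fixed $t$, \eqref{mode} also holds with $\chi$ replaced by $1$, because $E_\nu\varphi=O(\mu^{-\infty})$ on compact subsets of $X$. Write $d_{\alpha\beta}=\cjg a_\beta^*a_\alpha\varphi,\varphi\cjd$ and $r_\varphi=r_{-1}/s+r_0+O(s)$. Comparing the two expansions, we get
\begin{equation}\label{compare}
\begin{gathered}
\sum M^{(-1)}_{\alpha\beta}d_{\alpha\beta}+r_{-1}=2,\\
\sum M^{(0)}_{\alpha\beta}d_{\alpha\beta}+r_0+r_{-1}\log\mu=\Phi-\cjg Q\varphi,\varphi\cjd .
\end{gathered}
\end{equation}
Multiply by $\mu^{-s}$, sum over $\varphi$ and take the residue at $0$. As $r_{-1},r_0=O(\mu^{-n-2})$, this gives \eqref{sumrules}.

Next write $M_{\alpha\beta}=M_{\alpha\beta}^{(-1)}/s+M^{(0)}_{\alpha\beta}+sM^\flat_{\alpha\beta}(s)$ and substitute \eqref{compare} in \eqref{mode}:
\[\int_Xx^s|u|^2=\mu^{-s}\Big(\frac2s+\Phi-\cjg Q\varphi,\varphi\cjd+s\sum M^\flat_{\alpha\beta}(s)d_{\alpha\beta}\Big)+\tilde r_\varphi(s).\]
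Here $\tilde r_\varphi=r_\varphi-\mu^{-s}(r_{-1}/s+r_0+r_{-1}\log\mu)$. It is holomorphic and $O(\mu^{-n-1})$ on a fixed small disc around $0$, and it vanishes at $0$. Summing over $\varphi$,
\[\Theta(s)=\Big(\frac2s+\Phi\Big)\zeta(s)-\Tr(Q\La^{-s})+s\sum M_{\alpha\beta}^\flat(s)\Tr(a_\beta^*a_\alpha\La^{-s})+O(s).\]
The finite part and the residue at $0$ are \eqref{ups} and \eqref{resTheta}.
\end{proof}

\section{Applications}

\subsection{The determinant of $S(\la)$}
\begin{proof}[Proof of Theorem \ref{krein}]
Apply the first formula of Lemma \ref{detlem} with $K=K(\nu)$. The symbol of $K$ is holomorphic in $\Omega$ and vanishes at $\nu=0$, so the symbol of $L(uK,\nu)$ is holomorphic in $\Omega$ too. The formula therefore continues $\det S$ to a single-valued holomorphic function away from the poles of $K$, with no zero on $i\rr$. At $\nu=0$ it reduces to the Fredholm determinant of $1+K(0)$, which is $(-1)^{m(n/2)}$.

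By \eqref{dlog} and \eqref{Q}, the polar part of $\pl_\nu\log\det S$ at a point of $\Omega$ is the trace of the polar part of $(1+K)^{-1}\pl_\nu K$. By Gohberg--Sigal \cite{GS} this is a simple pole with an integer residue, the opposite of the scattering multiplicity. So $\det S$ is meromorphic in $\Omega$, and in $\cc$ if $g$ is even. In the latter case the scattering multiplicity was computed for all $n$ in \cite[Th. 1.1]{G2}, completed by \cite{GN}, and this gives the stated order.

Adding \eqref{dlog} and \eqref{ups}, the global terms $\zeta'(0)$ and $\TR Q$ cancel. We obtain
\begin{equation}\label{diff}
\pl_\nu\log\det S=-\Upsilon+\mc A,
\end{equation}
where
\begin{equation}\label{anomaly}
\mc A(\nu)=\Phi(\nu)\zeta(0)+\sum_{|\alpha|+|\beta|\leq n}M^{(1)}_{\alpha\beta}(\nu)\WRes(a_\beta^*a_\alpha)+\WRes(L^2-QL).
\end{equation}
Identity \eqref{diff} extends by analyticity and shows that $\mc A$ is holomorphic near $i\rr$. Integrating it gives \eqref{main}.

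By \eqref{symbol}, \eqref{KL} and \eqref{Q}, the operators $L$ and $Q$ are polynomials in the $\ad^ja_\alpha$ modulo $\Psi^{-n-1}$. The coefficients are universal meromorphic functions, real on $\rr$, with poles in $\frac12\zz$. The residue density of a monomial in these operators and their adjoints is a natural polynomial in the jets of $h_0,h_1,\dots$. It is unchanged when $x$ is multiplied by a constant, since $a_\alpha$ is then unchanged modulo smoothing operators. By Weyl's invariant theory it is a combination of local invariants of weight $n$. The same is true of the density of $\zeta(0)$, so $\mc A$ has the announced form.

It remains to see that $\mc A$ is even, since it is then real on $i\rr$. For the first two terms of \eqref{anomaly} this follows from $M_{\alpha\beta}(s,-\nu)=M_{\beta\alpha}(s,\nu)$. For the last one, use $S(n-\la)=S(\la)^{-1}$ and ${}^tS=S$. They give $Q(-\nu)={}^tQ(\nu)$ and, by uniqueness in \eqref{KL}, $L(-\nu)\equiv L(\nu)\equiv{}^tL(\nu)$.
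\end{proof}

\subsection{Computation of the anomaly}
\begin{proof}[Proof of Theorem \ref{anom}]
(i) A complete contraction contains an even number of derivatives. If its weight $n$ is odd, it must contain some $h_k$ with $k$ odd. Under our assumption only $\tr_{h_0}h_n$ survives.

By \eqref{P}, $h_n$ does not occur in $W_n$. So it enters \eqref{anomaly} only through $w_{\alpha\emptyset}=w_{\emptyset\alpha}$, for the one-letter word $\alpha=(l)$ with $l=n+2$. The principal symbol of $a_\alpha$ is $h_n(\eta,\eta)|\eta|^{-n-2}$. Hence $F$ is a non-zero multiple of $M^{(1)}_{\alpha\emptyset}+M^{(1)}_{\emptyset\alpha}$, the coefficient of $s$ in the Mellin transform of
\[y=f_\alpha(\nu)k_{-\nu}+k_\nu f_\alpha(-\nu).\]
By the formula for $\mc G$, the function $y$ and the coefficients of its expansion at $\tau=0$ have at most simple poles at $\nu=l/2$. As $l$ is odd, the coefficient of $\tau^{l-2\nu}$ is $-2/(\gamma\,l(l-2\nu))$. This monomial produces a factor $(s+l-2\nu)^{-1}$ in the Mellin transform, and so contributes $2/(\gamma\,l(l-2\nu)^3)$ to the coefficient of $s$. The rest of $y$ contributes at most a simple pole. Since $\gamma(l/2)$ is finite and non-zero, $F$ has a triple pole at $l/2$, and $F\not\equiv0$.

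(ii) Here $H_k=W_k=0$ for odd $k<n$. By \eqref{a}, $a_\alpha\equiv0$ whenever $\alpha$ contains an odd letter. We claim that for the other words
\[f_\alpha=Ak_\nu+B\,\theta k_\nu,\qquad A,B\in\cc[\tau^2,\nu].\]
Let $A_1,B_1\in\tau^2\cc[\tau^2,\nu]$. The equation $\mc N(Ak_\nu+B\theta k_\nu)=A_1k_\nu+B_1\theta k_\nu$ is equivalent to
\begin{equation}\label{AB}
2\tau^2(\theta+1)B+2\nu^2\theta B-\tfrac12\theta^3B=\tfrac12\theta B_1-A_1,\qquad2\theta A=-B_1-\theta^2B .
\end{equation}
The operator acting on $B$ sends $\tau^{2j}$ to $2(2j+1)\tau^{2j+2}+4j(\nu^2-j^2)\tau^{2j}$. It is thus a bijection from $\cc[\tau^2,\nu]$ onto $\tau^2\cc[\tau^2,\nu]$. This determines $B$, and $A$ up to its value at $\tau=0$. The choice $A(0)=\nu B(0)$ removes the $\tau^{-\nu}$ term, and the claim follows by induction. It also gives $b_\alpha/\gamma=2\nu B(0)$ for $\alpha\neq\emptyset$. By \eqref{symbol}, $L$ and $Q$ are then polynomial in $\nu$ modulo $\Psi^{-n-1}$.

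Let $y_0=k_\nu k_{-\nu}$. Both factors are multiples of ${\rm K}_\nu$, so
\[k_\nu\theta k_{-\nu}=k_{-\nu}\theta k_\nu=\tfrac12\theta y_0,\qquad\theta k_\nu\,\theta k_{-\nu}=\tfrac12\theta^2y_0-(\tau^2+\nu^2)y_0 .\]
The Mellin transform of $y_0$ is the classical integral
\[c(s)=\frac{2^{s-1}\Gamma(\frac s2)^2\Gamma(\frac s2+\nu)\Gamma(\frac s2-\nu)}{\Gamma(s)\Gamma(\nu)\Gamma(-\nu)}=\frac2s+\Phi+O(s),\qquad\frac{c(s+2)}{c(s)}=\frac{s(s^2-4\nu^2)}{4(s+1)}.\]
It follows that $\sum M_{\alpha\beta}w_{\alpha\beta}=c(s)Y(s)$, where $Y$ is an even polynomial in $\nu$ with coefficients holomorphic at $s=0$. By \eqref{sumrules}, $Y(0)=0$ and $2Y'(0)=-\WRes Q$. The coefficient of $s$ in $cY$ is then $\Phi Y'(0)+Y''(0)$. So $\mc A=p\Phi+q$, with
\begin{equation}\label{pq}
p=\zeta(0)+Y'(0)=\tfrac12\Res_{s=0}\Theta,\qquad q=Y''(0)+\WRes(L^2-QL).
\end{equation}

(iii) Now $W_2=0$ by \eqref{P}, so $a_{(2)}$ and $a_{(2,2)}$ are smoothing. The only non-empty word left is $\alpha=(4)$. The principal symbol of $a_\alpha$ is $h_2(\eta,\eta)|\eta|^{-4}$, so $w_{\alpha\emptyset}=I$. Moreover $\zeta(0)=\chi(M)/6$, and $L^2-QL$ has order $-4$. Solving \eqref{AB} with $A_1=\tau^4$ and $B_1=0$ gives
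\[B=-\tfrac16\tau^2+\tfrac13(\nu^2-1),\qquad A=\tfrac16\tau^2+\tfrac13\nu(\nu^2-1).\]
Then $f_\alpha(\nu)k_{-\nu}+k_\nu f_\alpha(-\nu)=\frac13\tau^2y_0+B\,\theta y_0$, and
\[Y(s)=I\Big(\frac{s(s+4)(s^2-4\nu^2)}{24(s+1)}-\frac{s(\nu^2-1)}3\Big).\]
Thus $Y'(0)=(\frac13-\nu^2)I$ and $Y''(0)=\nu^2I$. For an Einstein metric, $\tr_{h_0}h_2$ is minus the Gauss curvature of $h_0$, so $I=-\chi(M)/2=-\chi(\bar X)$.
\end{proof}

\subsection{Selberg zeta function}
\begin{proof}[Proof of Theorem \ref{selberg}]
A hyperbolic metric is even. On $\hh^{n+1}$, the kernel of \eqref{green} on the diagonal is the polynomial
\[\upsilon(\nu)=\pi^{-\frac n2}\frac{\Gamma(\frac n2)}{\Gamma(n)}\prod_{j=0}^{n/2-1}(j^2-\nu^2).\]
We use three facts from \cite{PP}; see also \cite{GN}. First, on $X$ this kernel differs from $\upsilon$ by an element of $x^{n+2\nu}C^\infty(\bar X)+x^{n-2\nu}C^\infty(\bar X)$, and
\[\Upsilon(\nu)=\frac{Z'}Z(\ndemi+\nu)+\frac{Z'}Z(\ndemi-\nu)+\upsilon(\nu)\zerov(X).\]
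Second, $Z$ vanishes to order $m(\ndemi)$ at $\ndemi$. Third, by Epstein's appendix, $\Res_{s=0}\int_Xx^s{\rm d}_g$ is a universal multiple of $\chi(\bar X)$.

By \eqref{pq}, $2p_X=\upsilon\Res_{s=0}\int_Xx^s{\rm d}_g$. Hence $p_X=\chi(\bar X)\,p_{\hh^{n+1}}$. Subtract from \eqref{diff} for $X$ the same identity for $\hh^{n+1}$, multiplied by $\chi(\bar X)$. The terms in $\Phi$ cancel. So the two sides of the functional equation have the same logarithmic derivative if
\begin{equation}\label{PX}
P_X(\nu)=\int_0^\nu\Big(\big(\zerov(X)-\chi(\bar X)\zerov(\hh^{n+1})\big)\upsilon-q_X+\chi(\bar X)\,q_{\hh^{n+1}}\Big).
\end{equation}
Both sides equal $(-1)^{m(n/2)}$ at $\nu=0$, so they coincide.

For $n=2$ we have $q_X=-\chi(\bar X)\nu^2$ and $\upsilon=-\nu^2/\pi$. It remains to note that
\[\zerov(\hh^3)=4\pi\FP_{\eps\to0}\int_\eps^2x^{-3}(1-x^2/4)^2dx=-2\pi\log2.\qedhere\]
\end{proof}

\subsection{The Weyl asymptotic}
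Let $e(t,z)=\frac1{2\pi}\sum_\varphi|E_{it}\varphi(z)|^2$ be the spectral density at $z\in X$. A \emph{bump} at $z_0$ is a function supported in the ball $B(z_0,2)$, whose covariant derivatives obey bounds fixed independently of $z_0$. Fix $\phi\in C_0^\infty((\frac12,2);[0,1])$ equal to $1$ near $1$. For a bump $a$ and small $\hbar>0$, consider the measure on $u>0$ and its Fourier transform
\[d\mu_a=\phi(\hbar u)\Big(\int_Xa\,e(u,\cdot)\,{\rm d}_g\Big)du,\qquad\hat\mu_a(\sigma)=\Tr\big(a\,\phi(\hbar\sqrt P)e^{-i\sigma\sqrt P}\big).\]
As $X$ has bounded geometry, $\int_0^te(u,z)du\leq C(1+t)^{n+1}$ uniformly in $z$. In particular $\hat\mu_a=O(\hbar^{-n-1})$. The next lemma is proved in the Appendix.

\begin{lem}\label{escape}
There are $T,x_2>0$ such that, for each $j$, $\hat\mu_a(\sigma)=O(\hbar^\infty)$ uniformly for $T\leq|\sigma|\leq\hbar^{-j}$ and for bumps at points of $\{x<x_2\}$.
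\end{lem}

Choose an even Schwartz function $\rho$ with $\hat\rho\in C_0^\infty((-2T,2T))$ equal to $1$ on $[-T,T]$. Let $\tilde e(t,z)$ be the diagonal of the kernel of
\[\rho(t-\sqrt P)+\rho(t+\sqrt P)=\frac1\pi\int\hat\rho(\sigma)e^{it\sigma}\cos(\sigma\sqrt P)\,d\sigma .\]
It depends only on the metric in $B(z,2T)$. Near $z=(x_0,y_0)$, use the coordinates $(x',y')$ given by $x=x_0x'$, $y=y_0+x_0y'$. The metric then depends smoothly on $(x_0,y_0)$ down to $x_0=0$, where it is hyperbolic. After decreasing $x_2$, the exponential map is thus a diffeomorphism on these balls. Hadamard's parametrix with parameters (compare \cite{JS2}) gives
\begin{equation}\label{had}
\tilde e(t,\cdot)\sim\sum_{j\geq0}\kappa_j\,t^{n-2j}\quad\text{in }C^\infty([0,x_2]\times M),\qquad\kappa_0=(n+1)c_n .
\end{equation}
Take $\chi$ as in Proposition \ref{key}, with $0\leq\chi\leq1$ and support in $x<x_2/10$. The function $\xi_0(t)=\Tr((1-\chi)\Pi(t^2))$ is non-decreasing.

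\begin{prop}\label{loc}
There is a constant $C$ such that
\[\xi(t)=\xi_0(t)+\int_0^t\Big(\int^0\chi\,\tilde e(u,\cdot)\Big)du+C+O(t^{-\infty}).\]
\end{prop}
\begin{proof}
For large $t$ and $t'\in[t,t+1]$, set
\[F(s)=\omega(s)\int_t^{t'}\!\!\int_X\chi x^s(e-\tilde e)\,{\rm d}_g\,du,\qquad\omega(s)=s^2\prod_{k=1}^n(s-k).\]
Sum \eqref{mode} over $\varphi$, and use Lemma \ref{tame} and \eqref{had}. This shows that $F$ extends holomorphically to $\mc R$ and is $O(t^{C_0})$ there, for some fixed $C_0$.

We claim that $F=O(t^{-\infty})$ on the side $\Re s=n+1$. There a partition of unity gives $\chi x^s=\sum_ix(z_i)^{n+1}a_i$, with bumps $a_i$ supported in $B(z_i,1)$, and $\sum x(z_i)^{n+1}\leq C\int x^{n+1}{\rm d}_g<\infty$. It is thus enough to show, uniformly for such bumps, that
\begin{equation}\label{bump}
\int_t^{t'}\!\!\int_Xa\,(e-\tilde e)\,{\rm d}_g\,du=O(t^{-\infty}).
\end{equation}
Put $\hbar=1/t$, $\delta=\hbar^j$ and $\rho_\delta=\delta^{-1}\rho(\cdot/\delta)$. The function $\hat\rho(\delta\sigma)-\hat\rho(\sigma)$ is supported in $T\leq|\sigma|\leq2T/\delta$. So for $u\in[t,t+1]$, Lemma \ref{escape} gives
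\[\mu_a*\rho_\delta(u)=\mu_a*\rho(u)+O(\hbar^\infty)=\int_Xa\,\tilde e(u,\cdot)\,{\rm d}_g+O(\hbar^\infty).\]
The second equality uses the rapid decay of $\rho$ in horizontal strips. This disposes of the cut-off $\phi$, of $\rho(u+\sqrt P)$ and of the finitely many eigenvalues.

To remove $\rho_\delta$, take a bump $\tilde a\geq|a|$ and a Schwartz function $\rho^+\geq\mathbf 1_{[-1,1]}$ with compactly supported Fourier transform. The measure $\mu_{\tilde a}$ is positive and dominates $|\mu_a|$. By Lemma \ref{escape}, for every $u$,
\[\mu_{\tilde a}([u-\delta,u+\delta])\leq\delta\,\mu_{\tilde a}*\rho^+_\delta(u)\leq C\delta\int_{|\sigma|\leq C/\delta}|\hat\mu_{\tilde a}|\leq C\delta\hbar^{-n-1}.\]
Now $\mathbf 1_{[t,t']}-\mathbf 1_{[t,t']}*\rho_\delta$ is $O((1+d/\delta)^{-2})$, where $d$ is the distance to $\{t,t'\}$. Hence $\mu_a([t,t'])-\int_t^{t'}\mu_a*\rho_\delta=O(\hbar^{j-n-1})$. As $j$ is arbitrary, \eqref{bump} follows.

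By the two-constants theorem in $\mc R$, we get $F=O(t^{-\infty})$ on the circle $|s|=\frac18$. Cauchy's formula then gives
\[\int_t^{t'}\Big(\int^0\chi(e-\tilde e)\Big)du=\frac1{2\pi i}\oint_{|s|=1/8}\frac{F(s)}{s\,\omega(s)}\,ds=O(t^{-\infty}).\]
Since $\xi'-\xi_0'=\int^0\chi e$, summing over unit intervals ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
By Proposition \ref{loc} and \eqref{had},
\[\xi(t)=\xi_0(t)+c_nt^{n+1}\int^0\chi+O(t^{n-1}\log t).\]
The function $1-\chi$ has compact support. H\"ormander's local Weyl law \cite{H1} gives $\xi_0(t)=c_nt^{n+1}\int(1-\chi)+O(t^n)$, which proves the first claim.

If the periodic geodesics have measure zero, the remainder for $\xi_0$ is $o(t^n)$ by the argument of Duistermaat--Guillemin \cite{DG}, \cite[Sec. 29.1]{H2}. We recall it to make clear that it only involves bounded times over a compact set. Let $\hat\vartheta\in C_0^\infty(\rr\setminus0)$. The unit covectors over ${\rm supp}(1-\chi)$ with a period in ${\rm supp}\,\hat\vartheta$ form a compact null set. Split $1-\chi$ microlocally into a part away from this set and a part supported in a set of measure at most $\eps$. They contribute $O(t^{-\infty})$ and at most $C\eps t^n+o(t^n)$ to $d\xi_0*\vartheta$. So $d\xi_0*\vartheta=o(t^n)$, and the Fourier Tauberian theorem for the monotone function $\xi_0$ concludes.

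For the last claim, change the metric of $\hh^{n+1}$ in a compact set so that it contains an isometric copy of a band around the equator of the round sphere $S^{n+1}$. Take $\chi=0$ on this band. Consider an orthonormal family of separated spherical harmonics of degree $k$, whose degree along the equator is at least $(1-\eps)k$. There are at least $ck^n$ of them. If $\eps$ is small, they are $O(k^{-\infty})$ outside the middle half of the band, by ellipticity. Cutting them off in the latitude gives orthogonal $O(k^{-\infty})$ quasimodes of $\Delta_g$ at the energy $k(k+n)$. Hence $\xi_0$ increases by at least $ck^n/2$ on an interval of length $1/k$ near $t=k+\frac n2$. On that interval $t^{n+1}$ varies by $O(k^{n-1})$, so the remainder is not $o(t^n)$.
\end{proof}

\section{Appendix - Proof of Lemma \ref{escape}}

We use a uniform semiclassical quantization $\Op$ on the manifold of bounded geometry $X$, see \cite{Sh,Zw}. Kernels are supported near the diagonal, and real symbols give symmetric operators. All symbols below are supported in $\frac18\leq|\eta|_g\leq8$ and have derivatives bounded independently of $z_0$.

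Let $G_\sigma$ be the unit speed geodesic flow. Take $\phi_1\in C_0^\infty((\frac12,2);[0,1])$ equal to $1$ on ${\rm supp}\,\phi$, and set $V(\sigma)=\phi_1(\hbar\sqrt P)e^{-i\sigma\sqrt P}$. Suppose that a symbol $b'$ equals a constant $\varepsilon\in\{0,1\}$ on a neighbourhood of fixed size of $G_\sigma({\rm supp}\,b\cap\{\frac12\leq|\eta|_g\leq2\})$. Then Egorov's theorem gives, for bounded $\sigma$,
\begin{equation}\label{egorov}
\|(\Op(b')-\varepsilon)V(\sigma)\Op(b)\|=O(\hbar^\infty),
\end{equation}
and likewise with $\phi$ in place of $\phi_1$. The bound is uniform: by finite propagation speed and almost orthogonality it reduces to balls of fixed radius, on which the metrics form a bounded set in $C^\infty$.

Let $r=-\log x$ and $r_0=r(z_0)$, and denote by $\dot r\in[-1,1]$ the derivative of $r$ along $G_\sigma$. For small $x$,
\begin{equation}\label{convex}
\ddot r=(1+O(x))(1-\dot r^2)\geq\tfrac12(1-\dot r^2).
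\end{equation}
Let $\Gamma_\pm$ be the set of covectors over $B(z_0,3)$ with $\pm\dot r\geq-\frac12$, and assume that $r_0$ is large. By \eqref{convex}, along forward trajectories issued from $\Gamma_+$ the function $r$ decreases by less than $1$. Moreover there is an absolute constant $T$ such that $G_\sigma(\Gamma_+)\subset\{r\geq r_0+7,\ \dot r\geq\frac34\}$ for $\sigma\geq T$.

Choose real symbols $\beta_\pm,\beta'_\pm$ supported in $\Gamma_\pm$, with $\beta'_\pm=1$ near ${\rm supp}\,\beta_\pm$, and $\beta_++\beta_-=1$ near the part of $\{\frac12\leq|\eta|_g\leq2\}$ over $B(z_0,2)$. Put $B_\pm=\Op(\beta_\pm')$. By the symbolic calculus and cyclicity of the trace, uniformly in $\sigma\in\rr$,
\[\hat\mu_a(\sigma)=\sum_\pm\Tr\big(a\Op(\beta_\pm)\,C_\pm(\sigma)\big)+O(\hbar^\infty),\qquad C_\pm(\sigma)=B_\pm\phi(\hbar\sqrt P)e^{-i\sigma\sqrt P}B_\pm .\]
The trace norm of $a\Op(\beta_\pm)$ is $O(\hbar^{-n-1})$, so it suffices to show $\|C_\pm(\sigma)\|=O(\hbar^\infty)$. Since $C_\pm(-\sigma)=C_\pm(\sigma)^*$, we may choose the sign of $\sigma$. We treat $C_+$ for $T\leq\sigma\leq\hbar^{-j}$; the case of $C_-$ is obtained by reversing time.

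Take a symbol $b$, a product of cut-offs in $r-r_0$, $\dot r$ and $|\eta|_g$, supported in $\{r\geq r_0+5,\ \dot r\geq\frac12\}$ and equal to $1$ on $\{r\geq r_0+\frac{21}4,\ \dot r\geq\frac23,\ \frac14\leq|\eta|_g\leq4\}$. By \eqref{convex}, $G_1({\rm supp}\,b)\subset\{r\geq r_0+\frac{11}2,\ \dot r\geq\frac34\}$. Put $B=\Op(b)$ and $V=V(1)$. By \eqref{egorov}, the operators
\[(1-B)VB,\qquad B_+\phi(\hbar\sqrt P)B,\qquad(1-B)V(\sigma')B_+\quad(T\leq\sigma'\leq T+1)\]
have norm at most some $\eps=O(\hbar^\infty)$. The differences $D_k=V^kB-B(VB)^k$ satisfy $D_0=0$ and
\[D_{k+1}=VD_k+(1-B)VB\,(VB)^k,\qquad(VB)^{k+1}=V(V^kB-D_k).\]
As $\|V\|\leq1$, induction gives $\|(VB)^k\|\leq\|B\|+1$ and $\|D_k\|\leq(\|B\|+1)k\eps$, as long as the latter bound is at most $1$. For small $\hbar$ this covers all $k\leq\hbar^{-j}$. Finally write $\sigma=k+\sigma'$ with $\sigma'\in[T,T+1]$. Then
\begin{align*}
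C_+(\sigma)&=B_+\phi(\hbar\sqrt P)\,V^k\,V(\sigma')B_+\\
&=B_+\phi(\hbar\sqrt P)B\,(VB)^k\,V(\sigma')B_++O((k+1)\eps)=O(\hbar^\infty).
\end{align*}
This proves the lemma.\qed

\begin{thebibliography}{GrZ}
\bibitem[AD]{AD} R. Aros, D. E. D\'iaz, \emph{Functional determinants, generalized BTZ geometries and Selberg zeta function}, arXiv:0910.0029.
\bibitem[Bo]{Bo} D. Borthwick, \emph{Upper and lower bounds on resonances for manifolds hyperbolic near infinity}, Comm. PDE 33 (2008); arXiv:0710.3894.
\bibitem[BP]{BP} D. Borthwick, P. Philipp, \emph{Resonance asymptotics for asymptotically hyperbolic manifolds with warped-product ends}, arXiv:1308.3528.
\bibitem[Bou]{Bou} J.-M. Bouclet, \emph{Generalized scattering phases for asymptotically hyperbolic manifolds}, arXiv:math/0312381.
\bibitem[CV]{CV} F. Cardoso, G. Vodev, \emph{Uniform estimates of the resolvent of the Laplace--Beltrami operator on infinite volume Riemannian manifolds II}, Ann. Henri Poincar\'e 3 (2002).
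\bibitem[Di]{Di} D. E. D\'iaz, \emph{Holographic formula for the determinant of the scattering operator in thermal AdS}, arXiv:0812.2158.
\bibitem[DG]{DG} J. J. Duistermaat, V. Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. 29 (1975).
\bibitem[GS]{GS} I. Gohberg, E. Sigal, \emph{An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e}, Math. USSR Sb. 13 (1971).
\bibitem[GrZ]{GrZ} C. R. Graham, M. Zworski, \emph{Scattering matrix in conformal geometry}, Invent. Math. 152 (2003).
\bibitem[G1]{G1} C. Guillarmou, \emph{Meromorphic properties of the resolvent on asymptotically hyperbolic manifolds}, Duke Math. J. 129 (2005).
\bibitem[G2]{G2} C. Guillarmou, \emph{Resonances and scattering poles on asymptotically hyperbolic manifolds}, Math. Res. Lett. 12 (2005).
\bibitem[G3]{G3} C. Guillarmou, \emph{Generalized Krein formula, determinants and Selberg zeta function in even dimension}, Amer. J. Math. 131 (2009); arXiv:math/0512173.
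\bibitem[GN]{GN} C. Guillarmou, F. Naud, \emph{Wave 0-trace and length spectrum on convex co-compact hyperbolic manifolds}, Comm. Anal. Geom. 14 (2006).
\bibitem[GZ]{GZ} L. Guillop\'e, M. Zworski, \emph{Scattering asymptotics for Riemann surfaces}, Ann. of Math. 145 (1997).
\bibitem[H1]{H1} L. H\"ormander, \emph{The spectral function of an elliptic operator}, Acta Math. 121 (1968).
\bibitem[H2]{H2} L. H\"ormander, \emph{The analysis of linear partial differential operators IV}, Springer, 1985.
\bibitem[IS]{IS} K. Ito, E. Skibsted, \emph{Stationary scattering theory on manifolds, I}, arXiv:1602.07488.
\bibitem[JS1]{JS1} M. Joshi, A. S\'a Barreto, \emph{Inverse scattering on asymptotically hyperbolic manifolds}, Acta Math. 184 (2000).
\bibitem[JS2]{JS2} M. Joshi, A. S\'a Barreto, \emph{The wave group on asymptotically hyperbolic manifolds}, J. Funct. Anal. 184 (2001).
\bibitem[KV]{KV} M. Kontsevich, S. Vishik, \emph{Determinants of elliptic pseudo-differential operators}, arXiv:hep-th/9404046.
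\bibitem[Lee]{Lee} H. Lee, \emph{Regularized Ray--Singer analytic torsion on odd dimensional convex-cocompact hyperbolic manifolds}, arXiv:2611.20716.
\bibitem[MM]{MM} R. Mazzeo, R. Melrose, \emph{Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature}, J. Funct. Anal. 75 (1987).
\bibitem[PP]{PP} S. Patterson, P. Perry, \emph{The divisor of Selberg's zeta function for Kleinian groups}, with an appendix by C. Epstein, Duke Math. J. 106 (2001).
\bibitem[PS]{PS} S. Paycha, S. Scott, \emph{A Laurent expansion for regularized integrals of holomorphic symbols}, Geom. Funct. Anal. 17 (2007).
\bibitem[Rob]{Rob} D. Robert, \emph{Relative time-delay for perturbations of elliptic operators and semiclassical asymptotics}, J. Funct. Anal. 126 (1994).
\bibitem[Row]{Row} J. Rowlett, \emph{On the spectral theory and dynamics of asymptotically hyperbolic manifolds}, arXiv:2012.06503.
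\bibitem[Sh]{Sh} M. Shubin, \emph{Spectral theory of elliptic operators on non-compact manifolds}, Ast\'erisque 207 (1992).
\bibitem[Zw]{Zw} M. Zworski, \emph{Semiclassical analysis}, Grad. Stud. Math. 138, AMS, 2012.
\end{thebibliography}
\end{document}
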